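\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\k{\mathbf{k}}
\def\ba{\mathbf{a}}
\def\bB{\mathbf{B}}
\def\Ben{\mathfrak{B}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Oc{\mathcal{O}}
\def\Rc{\mathcal{R}}
\def\Vc{\mathcal{V}}
\def\Zc{\mathcal{Z}}
\def\lra{\longrightarrow}
\def\op{\mathrm{op}}
\def\RG{R\underline{\Gamma}}
\def\pH{{}^p\!H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Br}{Br}
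\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Coker}{Coker}

\title{Boxes, bialgebras and perverse sheaves\\ on symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov and Schechtman proved that perverse sheaves on $\Sym^n(\CC)$,
with values in any abelian category, are the same as functors on the degree
$n$ block of the PROB of graded bialgebras. We give a short direct proof.
The functor attached to a perverse sheaf is its compactly supported
cohomology on the divisors lying in a system of rectangles, each closed on
the left and right and open on the top and bottom. Cutting a rectangle in
the two directions gives the multiplication and the comultiplication. That
this construction is an equivalence follows by induction on the strata from
one \v{C}ech computation.
\end{abstract}

\section{Introduction. The main result}\label{sec:intro}

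We fix a field $\k$, a $\k$-linear abelian category $\Vc$ and an integer
$n\geq 1$. Categories and functors are $\k$-linear.

\paragraph{The PROB of graded bialgebras.}
A \emph{graded bialgebra} in a braided category, with braiding $R$, is a
sequence of objects $(A_p)_{p\geq 0}$ with $A_0$ the unit object, together
with an associative multiplication $\mu_{p,q}:A_p\otimes A_q\to A_{p+q}$ and
a coassociative comultiplication $\Delta_{p,q}:A_{p+q}\to A_p\otimes A_q$.
These maps are identities when $p$ or $q$ is $0$. For $l_1+l_2=m_1+m_2$ they
satisfy
\begin{equation}\label{eq:compat}
\Delta_{l_1,l_2}\,\mu_{m_1,m_2}=\sum_O
(\mu_{o_{11},o_{21}}\otimes\mu_{o_{12},o_{22}})
(\Id\otimes R\otimes\Id)
(\Delta_{o_{11},o_{12}}\otimes\Delta_{o_{21},o_{22}}),
\end{equation}
where $O=\|o_{ij}\|$ runs over the $2\times 2$ matrices of non-negative
integers with row sums $m_1,m_2$ and column sums $l_1,l_2$.

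Let $\Ben$ be the strict braided category freely generated by a graded
bialgebra $(\ba_p)$. Its objects are the products
$\ba_\alpha=\ba_{\alpha_1}\otimes\cdots\otimes\ba_{\alpha_r}$, where $\alpha$
is a sequence of positive integers. We call $r=\ell(\alpha)$ the
\emph{length} of $\alpha$ and of $\ba_\alpha$. The block $\Ben_n$ is the full
subcategory on the ordered partitions $\alpha$ of $n$. Keeping only the
non-increasing $\alpha$, as in \cite{KS3}, gives an equivalent category.

\paragraph{Symmetric products and perverse sheaves.}
The space $X=\Sym^n(\CC)$ of effective divisors of degree $n$ on $\CC$ is
stratified by multiplicities. Let $\Perv(\Sym^n(\CC);\Vc)$ be the category of
$\Vc$-valued perverse sheaves, of middle perversity, constructible for this
stratification. Our aim is to prove the following result of Kapranov and
Schechtman \cite[Theorem 1.3]{KS3}.

\begin{thm}\label{thm:main}
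The categories $\Perv(\Sym^n(\CC);\Vc)$ and $\Fun(\Ben_n,\Vc)$ are equivalent.
\end{thm}

The equivalence is easy to describe. Choose rectangles $B_1,\dots,B_r$ of the
form $[a,b]\times(c,d)$ with disjoint closures. The functor attached to a
perverse sheaf $\Fc$ is
\[
\ba_\alpha\ \longmapsto\
H^0_c\bigl(\Sym^{\alpha_1}(B_1)\times\cdots\times\Sym^{\alpha_r}(B_r),\,\Fc\bigr).
\]
Moving the rectangles gives the braiding. Removing a horizontal strip from a
rectangle leaves an open subset, and extension by zero gives $\mu$. Removing a
vertical strip leaves a closed subset, and restriction gives $\Delta$.
Formula \eqref{eq:compat} is base change.

\paragraph{The simplest example.}
Let $n=2$. Put two points in a rectangle and remove one strip of each kind, so
that four corners remain. There are two ways to have one point in each row and
in each column of corners. They give the two terms of
$\Delta_{1,1}\mu_{1,1}=\Id+R$. Thus $\Fc$ produces two objects and a pair of
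opposite arrows with $\Delta\mu-\Id$ invertible. This is the familiar diagram
of nearby and vanishing cycles \cite{Be}.

\paragraph{Relation to earlier work.}
The proof in \cite{KS3} has two halves. The first is the main theorem of
\cite{KS2}, which identifies perverse sheaves with mixed Bruhat sheaves by
constructing Cousin complexes in both directions. The second builds a braided
category out of contingency matrices and identifies it with $\Ben$. The
generalization in \cite{KS4} follows the same plan. A different description,
in characteristic $0$, is given in \cite{KSSY}; its identification with
$\Ben_n$ is stated there as a conjecture. The proof below needs neither half.
There is no intermediate category and no explicit inverse functor, and we need
no basis of the morphism spaces of $\Ben$. We use only the general formalism of
constructible sheaves and the fact that the fundamental group of the
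configuration space of the plane is the braid group \cite{FN}.

Several ingredients are borrowed. The use of cohomology with supports in
$\Sym^n(\RR)$, of its purity, and of bar complexes to compute stalks comes from
\cite{KS1}, and our cohomology of boxes is a thickened form of that
construction. Operations that stack and split configurations appear, for
twisted homology of configuration spaces, in the work of Bigelow and Martel
\cite{BM}. Adding one stratum at a time is the method of MacPherson and Vilonen
\cite{MV}. The object $\Xi$ of Lemma \ref{lem:Xi} and the way it is used imitate
Beilinson's maximal extension \cite{Be}. For general comparison theorems between
glued abelian categories see \cite{FP}. None of these results is assumed here.

\paragraph{Outline of the paper.}
In \S\ref{sec:boxes} we study the cohomology of a system of boxes. In
\S\ref{sec:bialg} we show that it satisfies the relations of $\Ben_n$ and
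compute its bar complex. In \S\ref{sec:glue} we carry out the induction and
prove Theorem \ref{thm:main}.

\section{The cohomology of a system of boxes}\label{sec:boxes}

\paragraph{Conventions on sheaves.}
All spaces are semialgebraic and locally compact, and all maps are
semialgebraic. Constructible $\Vc$-valued sheaves and their bounded derived
categories are understood as in \cite[\S 1.4]{KS1}. Concretely, a sheaf is a
functor from the face poset of a triangulation to $\Vc$, taken up to
subdivision. The usual operations are computed by finite complexes and commute
with exact functors of $\Vc$. By the Freyd--Mitchell theorem, the invertibility
of a given morphism can therefore be checked for sheaves of modules. For a
locally closed embedding $e:Z\to Y$ we write $\Fc_Z=e_!e^*\Fc$ and
$\RG_Z\Fc=Re_*e^!\Fc$. We will often use three standard facts.

\begin{itemize}
\item[(S1)] If $V\subset Z$ is open and $C\subset Z$ is closed, the composition
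$\Fc_V\to\Fc_Z\to\Fc_C$ equals the composition
$\Fc_V\to\Fc_{V\cap C}\to\Fc_C$.

\item[(S2)] Let $p$ be a locally trivial bundle with convex fibers and $\delta$
a section. If the cohomology sheaves of $\Fc$ are locally constant on the
fibers, then $\Fc\simeq p^*Rp_*\Fc\simeq p^*\delta^*\Fc$
\cite[Prop.~2.7.8]{KaS}.

\item[(S3)] Verdier duality $\DD$ is an anti-equivalence between $\Vc$-valued and
$\Vc^\op$-valued complexes. It exchanges $*$ with $!$ and preserves perversity.
\end{itemize}

Let $X_r\subset X$ be the set of divisors with exactly $r$ distinct points. It is
a complex manifold of dimension $r$ whose components are strata. Put
$U_r=\bigcup_{l\geq r}X_l$, so that $U_1=X$ and $U_{n+1}=\emptyset$. We have a
closed and an open embedding
\[
X_r\ \xrightarrow{\ i\ }\ U_r\ \xleftarrow{\ j\ }\ U_{r+1}.
\]
We write $D(U_r)$ and $D(X_r)$ for the derived categories of complexes whose
cohomology is locally constant on the strata, and $\Perv(U_r)\subset D(U_r)$ for
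the perverse sheaves. Thus $\Fc$ is perverse if on each $X_l$ its
$*$-restriction lies in degrees $\leq -l$ and its $!$-restriction lies in degrees
$\geq -l$.

\paragraph{Moving boxes.}
We identify $\CC$ with the $(x,y)$-plane.

\begin{Defi}
A \emph{box} is a set $B=[a,b]\times(c,d)$ with $a<b$ and $c<d$. A \emph{system}
$\bB$ is an unordered collection of boxes $B_1,\dots,B_r$ with disjoint closures,
carrying positive integer weights $\alpha_1,\dots,\alpha_r$ with sum $n$. For
$\Fc\in D(U_r)$ we put
\[
Z(\bB)=\prod_\nu\Sym^{\alpha_\nu}(B_\nu)\subset U_r,
\qquad H(\bB,\Fc)=R\Gamma_c(Z(\bB),\Fc).
\]
\end{Defi}

Let $\Rc_r$ be the space of systems of $r$ boxes. Taking weighted centers gives a
map $c:\Rc_r\to X_r$. It has a section $s$, given by squares whose size is a small
fixed multiple of the least distance between the points (unit squares if $r=1$).
Resizing boxes about their centers shows that $sc$ is homotopic to the identity
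over $X_r$. Let $\Zc=\{(\bB,D):D\in Z(\bB)\}$, with projections $p$ to $\Rc_r$ and
$q$ to $U_r$. Define a triangulated functor by
\[
\Phi_r(\Fc)=s^*Rp_!\,q^*\Fc .
\]

\begin{prop}\label{prop:move}
(a) The complex $Rp_!q^*\Fc$, whose stalks are the $H(\bB,\Fc)$, has locally
constant cohomology. Hence $\Phi_r(\Fc)\in D(X_r)$, and there are identifications
$H(\bB,\Fc)\simeq\Phi_r(\Fc)_{c(\bB)}$ compatible with parallel transport.

(b) For $\Cc\in D(X_r)$ we have naturally
$\Phi_r(i_*\Cc)\simeq\Cc\otimes\varepsilon[-r]$, where $\varepsilon$ is the rank
one sign local system on $X_r$.
\end{prop}

\noindent{\sl Proof:}
(a) Let $T$ be a small convex neighborhood of $\bB$. The affine maps between
corresponding boxes identify $p^{-1}(T)$ with $T\times Z(\bB)$ and preserve
multiplicities. By (S2), $q^*\Fc$ is pulled back from $Z(\bB)$ there.

(b) A divisor in $Z(\bB)\cap X_r$ has one point in each box. So the part of
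$q^{-1}(X_r)$ lying over $s(X_r)\simeq X_r$ is a bundle whose fiber is a product of
$r$ boxes. The centers give a section $\delta$ with $q\delta=\Id$, and (S2) gives
$q^*\Cc\simeq p^*\Cc$ on this bundle. The compactly supported cohomology of the
fiber is a line in degree $r$, on which permutations of the boxes act by their
sign. \qed

\paragraph{Cutting boxes.}
A \emph{horizontal cut} of $\bB$ removes from one box $[a,b]\times(c,d)$ a strip
$[a,b]\times[c',d']$ with $c<c'<d'<d$, and divides the weight of that box between
the two pieces. A \emph{vertical cut} does the same with a strip
$(a',b')\times(c,d)$, where $a<a'<b'<b$. Let $\bB'$ be the resulting system. Then
$Z(\bB')\subset Z(\bB)$ is open in the first case and closed in the second.
Extension by zero and restriction give, respectively,
\[
\mu:H(\bB',\Fc)\lra H(\bB,\Fc),\qquad
\Delta:H(\bB,\Fc)\lra H(\bB',\Fc).
\]
For a continuous family of cuts, these maps are the stalks of a morphism between
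the complexes $Rp_!q^*\Fc$ on the parameter space. Therefore:
\begin{equation}\label{eq:flat}
\text{$\mu$ and $\Delta$ commute with parallel transport in any family of cuts.}
\end{equation}
We allow one piece to have weight $0$, and then discard it. In that case the family
extends by letting the other piece grow to the whole box, so the map is just
parallel transport.

\paragraph{Duality and purity.}
Let $\tau(x,y)=(y,x)$ and $\Fc^\dagger=\tau^*\DD\Fc$. Let $\bB^\dagger$ be obtained
from $\bB$ by replacing each $[a,b]\times(c,d)$ with $[c,d]\times(a,b)$.

\begin{prop}\label{prop:dual}
Under the identification $D^b(\Vc^\op)=D^b(\Vc)^\op$ there are isomorphisms
$H(\bB,\Fc)\simeq H(\bB^\dagger,\Fc^\dagger)$. They take the map $\Delta$ of a
vertical cut to the map $\mu$ of the reflected horizontal cut.
\end{prop}

\noindent{\sl Proof:}
Put $Z=Z(\bB)$, and define $Z^\vee$ in the same way from the rectangles
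$B^\vee=(a,b)\times[c,d]$. The set $Z\cap Z^\vee$ is open in $U_r$. The morphism
$(\Fc_Z)_{Z^\vee}=\Fc_{Z\cap Z^\vee}\to\Fc$ gives by adjunction
\[
\kappa:\Fc_Z\lra\RG_{Z^\vee}\Fc .
\]
We claim that $\kappa$ is invertible. It suffices to check this near a divisor
$\sum m_az_a$ in the closure of $Z$, where the points $z_a$ are distinct. A nearby
divisor is a sum of clusters $D_a\in\Sym^{m_a}(\CC)$. Let $B$ be the box whose
closure contains $z_a$, and assign to $D_a$ a position $w_a=(\xi,\eta)$ as follows.
If $z_a$ lies on the right side of $B$, then $\xi$ is the largest abscissa in $D_a$;
otherwise it is the smallest. If $z_a$ lies on the top side, then $\eta$ is the
largest ordinate; otherwise it is the smallest. Then $D_a$ lies in $B$, or in
$B^\vee$, exactly when $w_a$ does.

The maps $D_a\mapsto(w_a,D_a-w_a)$ identify $X$ locally with a product
$\RR^m\times N$, where $\RR^m$ records the $w_a$. Translating a cluster preserves
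multiplicities, so $\Fc$ is locally pulled back from $N$ by (S2). The sets $Z$ and
$Z^\vee$ become products of $N$ with lines and half-lines, each half-line being open
for one of them and closed for the other. Treating one coordinate at a time, the
claim reduces to the isomorphisms
\[
\k_{[0,\infty)}\simeq\RG_{(0,\infty)}\k_\RR,\qquad
\k_{(0,\infty)}\simeq\RG_{[0,\infty)}\k_\RR .
\]

The closure of $Z$ in $U_r$ is compact, so $\kappa$ identifies $H(\bB,\Fc)$ with
$R\Gamma_{Z^\vee}(U_r,\Fc)$. By (S3) this is
$R\Gamma_c(Z^\vee,\DD\Fc)=H(\bB^\dagger,\Fc^\dagger)$.

For a vertical cut, $Z'\subset Z$ is closed and $Z'^\vee\subset Z^\vee$ is open. The
two resulting maps $\Fc_Z\to\RG_{Z'^\vee}\Fc$ agree, since both are adjoint to the
natural map from $\Fc_{Z\cap Z'^\vee}=\Fc_{Z'\cap Z'^\vee}$ to $\Fc$. Finally,
duality turns restriction to $Z'^\vee$ into extension by zero from it. \qed

\medskip

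Let $Z^0(\bB)\subset Z(\bB)$ be the closed set of divisors lying on the vertical
midlines of the boxes. Such a divisor is given by its ordinates
$y_{\nu,1}\leq\cdots\leq y_{\nu,\alpha_\nu}$ in each box $B_\nu$. Let $\Sigma$ be
the set of these $n-r$ inequalities. For $J\subset\Sigma$, let $C_J\subset Z^0(\bB)$
be the set where exactly the inequalities from $J$ are strict. It is an open convex
cell of dimension $r+|J|$ contained in $X_{r+|J|}$. Hence
\begin{equation}\label{eq:cell}
R\Gamma_c(C_J,\Fc)\simeq\Fc_D[-r-|J|],\qquad D\in C_J .
\end{equation}

\begin{prop}\label{prop:pure}
(a) The restriction $H(\bB,\Fc)\to R\Gamma_c(Z^0(\bB),\Fc)$ is an isomorphism.

(b) If $\Fc$ is perverse, then $H(\bB,\Fc)$ is concentrated in degree $0$. So
$\Phi_r$ is an exact functor from $\Perv(U_r)$ to local systems on $X_r$.
\end{prop}

\noindent{\sl Proof:}
(a) Let $Y\subset Z(\bB)$ consist of the divisors having a point on a vertical side
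of some box. Contracting all boxes horizontally toward their midlines, by a common
factor, identifies $Z(\bB)\setminus Z^0(\bB)$ with $(0,1]\times Y$ and preserves
multiplicities. By (S2), $\Fc$ is pulled back from $Y$ on this set. Its compactly
supported cohomology there vanishes, as that of $(0,1]$ does.

(b) For perverse $\Fc$ the complexes \eqref{eq:cell} lie in degrees $\leq 0$. By (a),
so does $H(\bB,\Fc)$. The same statement for $\Fc^\dagger$ gives the opposite bound,
by Proposition \ref{prop:dual}. \qed

\section{Boxes and graded bialgebras}\label{sec:bialg}

\paragraph{Generators and relations.}
From now on $\mu$ and $\Delta$ also denote the morphisms
$\Id\otimes\mu_{p,q}\otimes\Id$ and $\Id\otimes\Delta_{p,q}\otimes\Id$ of $\Ben$,
with $p,q>0$. A braid $b\in\Br_{\ell(\alpha)}$ gives a morphism
$b:\ba_\alpha\to\ba_{b\alpha}$.

\begin{prop}\label{prop:pres}
The category $\Ben_n$ is generated by the braids and the morphisms $\mu,\Delta$,
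subject to the following relations.
\begin{itemize}
\item[(B1)] Braids compose as in the braid group, and the trivial braid is the identity.
\item[(B2)] $b\mu=\mu\tilde b$ and $\Delta b=\tilde b\Delta$, where $\tilde b$ is obtained
from $b$ by doubling the strand of the factor that is being formed or split.
\item[(B3)] Morphisms $\mu,\Delta$ acting on disjoint sets of factors commute; $\mu$ is
associative and $\Delta$ is coassociative.
\item[(B4)] The relation \eqref{eq:compat}, tensored with identities on both sides.
\end{itemize}
\end{prop}

\noindent{\sl Proof:}
Consider the category with this presentation, for all degrees at once. The relations are
stable under adding factors on either side, and they make generators on disjoint sets of
factors commute. So concatenation is a strict monoidal structure. The braids that cross one
block of strands over another satisfy the hexagon axioms by (B1), and are natural by (B1) and
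(B2). By (B3) and (B4), the $\ba_p$ form a graded bialgebra. Conversely, all the relations hold
for any graded bialgebra in a braided category. This is the universal property of $\Ben$. \qed

\medskip

Let $\Ben_n^{\geq r}$ be the category presented by the objects of length $\geq r$, the
generators between them, and those relations in which only such objects occur. Thus
$\Ben_n^{\geq1}=\Ben_n$, and $\Ben_n^{\geq n+1}$ is empty. We have a restriction functor
\[
\res:\Fun(\Ben_n^{\geq r},\Vc)\lra\Fun(\Ben_n^{\geq r+1},\Vc).
\]

\paragraph{The functor attached to a perverse sheaf.}
Put $\lambda(x,y)=x+y$. For $\alpha$ of length $l$, let $\Oc_\alpha\subset X_l$ be the set of
divisors $\sum\alpha_\nu z_\nu$ with $\lambda(z_1)<\cdots<\lambda(z_l)$. It is convex in the
coordinates $z_\nu$. The space $X_l$ is a covering of the space of $l$-element subsets of
$\CC$, whose fiber is the set of ordered partitions of $n$ of length $l$. So its fundamental
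groupoid, based at the sets $\Oc_\alpha$, is the groupoid defined by (B1). We let the elementary
braid $R$ be the counterclockwise exchange of two points adjacent in the order given by $\lambda$.

For $\Fc\in\Perv(U_r)$ and $\ell(\alpha)=l\geq r$, put
\[
\Fc(\alpha)=\Gamma\bigl(\Oc_\alpha,\ \Phi_l(\Fc|_{U_l})\bigr)\in\Vc .
\]
This object is identified with $H(\bB,\Fc)$ whenever $c(\bB)\in\Oc_\alpha$. Braids act on the
$\Fc(\alpha)$ by parallel transport.

Call a cut of $\bB$ \emph{standard} if $c(\bB)$ lies in some $\Oc_\alpha$ and the values of
$\lambda$ on the closure of the box being cut differ from its values at the other centers. The two
pieces then take the place of that box in the order given by $\lambda$, with the lower or left
piece first. Standard cuts with given weights, position and direction form a connected family: one
can shrink all boxes about their centers, and then move the centers within $\Oc_\alpha$ and adjust
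the shapes. By \eqref{eq:flat}, standard cuts give well defined maps $\mu$ and $\Delta$ between the
$\Fc(\alpha)$. A standard cut with a piece of weight $0$ gives the identity.

\begin{prop}\label{prop:functor}
These maps satisfy (B1)--(B4). They define exact functors
\[
E_r:\Perv(U_r)\lra\Fun(\Ben_n^{\geq r},\Vc),\qquad E_r(\Fc)(\ba_\alpha)=\Fc(\alpha),
\]
such that $\res\circ E_r=E_{r+1}\circ j^*$.
\end{prop}

\noindent{\sl Proof:}
Relation (B1) holds by construction. For (B2), translate very small boxes along the braid $b$, one
of them carrying a cut. Its two pieces trace the doubled strand, and we apply \eqref{eq:flat}.

For (B3), two cuts of the same direction can be made in either order, because extension by zero and
restriction are transitive. A horizontal and a vertical cut of different boxes commute by (S1). All
cuts involved are standard if the boxes are far apart, and if a box that is cut twice is narrow
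(for $\mu$) or flat (for $\Delta$).

For (B4), take a box $B$ of $\bB$ far from the others, and two strips placed symmetrically in it. Let
$\bB^h$ be the horizontal cut, with lower and upper weights $m_1,m_2$. Let $\bB^v$ be the vertical cut,
with left and right weights $l_1,l_2$. Then
\[
Z(\bB^h)\cap Z(\bB^v)=\bigsqcup_O Z(\bB^O),
\]
where $O$ is as in \eqref{eq:compat} and $\bB^O$ gives weight $o_{ij}$ to the corner marked $ij$ in
Fig.~\ref{fig:cuts}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \y in {0,1.8}{
  \fill[gray!25] (0,\y) rectangle (3,\y+1.2);
  \draw[thick] (0,\y)--(0,\y+1.2) (3,\y)--(3,\y+1.2);}
\node at (1.5,0.6){$m_1$}; \node at (1.5,2.4){$m_2$}; \node at (1.5,-0.7){$\bB^h$};
\foreach \x in {5,6.8}{\foreach \y in {0,1.8}{
  \fill[gray!25] (\x,\y) rectangle (\x+1.2,\y+1.2);
  \draw[thick] (\x,\y)--(\x,\y+1.2) (\x+1.2,\y)--(\x+1.2,\y+1.2);}}
\node at (5.6,0.6){$11$}; \node at (7.4,0.6){$12$};
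\node at (5.6,2.4){$21$}; \node at (7.4,2.4){$22$}; \node at (6.5,-0.7){$\bB^O$};
\foreach \x in {10,11.8}{
  \fill[gray!25] (\x,0) rectangle (\x+1.2,3);
  \draw[thick] (\x,0)--(\x,3) (\x+1.2,0)--(\x+1.2,3);}
\node at (10.6,1.5){$l_1$}; \node at (12.4,1.5){$l_2$}; \node at (11.5,-0.7){$\bB^v$};
\end{tikzpicture}
\caption{Two cuts of a box and their intersection.}\label{fig:cuts}
\end{figure}

By (S1), $\Delta\mu$ is the sum over $O$ of the compositions
\[
H(\bB^h,\Fc)\lra H(\bB^O,\Fc)\lra H(\bB^v,\Fc).
\]
Stretch the picture horizontally or vertically about the center of $B$. Both arrows commute with the
resulting parallel transport, and $c(\bB^h)$ and $c(\bB^v)$ each stay in one set $\Oc_\beta$.

When $B$ is tall and narrow, $\lambda$ orders the corners as $11,12,21,22$. The first arrow is then a
composition of standard cuts, equal to $\Delta_{o_{11},o_{12}}\otimes\Delta_{o_{21},o_{22}}$. When $B$
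is wide and flat, the order is $11,21,12,22$, and the second arrow is
$\mu_{o_{11},o_{21}}\otimes\mu_{o_{12},o_{22}}$. In passing from the first shape to the second, the order
changes exactly once: the corners $12$ and $21$ are exchanged, and the vector joining them turns
counterclockwise. So the transport is $\Id\otimes R\otimes\Id$, which is the identity if one of these two
corners has weight $0$. This proves (B4).

Exactness is Proposition \ref{prop:pure}(b), and the last assertion is clear. \qed

\paragraph{The bar complex.}
Let $\ell(\alpha)=r$. The set $\Sigma$ of \S\ref{sec:boxes} labels the $n-r$ places at which a part of
$\alpha$ can be split. For $J\subset\Sigma$, let $\alpha^J$ be the refinement of $\alpha$ obtained by
splitting at the places in $J$.

\begin{prop}\label{prop:bar}
Let $\Fc\in\Perv(U_r)$ and $D\in\Oc_\alpha$. Consider the complex
\[
\cdots\lra\bigoplus_{|J|=2}\Fc(\alpha^J)\lra\bigoplus_{|J|=1}\Fc(\alpha^J)\lra\Fc(\alpha),
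\]
with $\Fc(\alpha)$ in degree $0$ and differential the alternating sum of the maps $\mu$. Its cohomology
in degree $m$ is the stalk cohomology $H^{m-r}(\Fc_D)$.
\end{prop}

\noindent{\sl Proof:}
Choose $\bB$ with $c(\bB)\in\Oc_\alpha$ and with its boxes far apart. Let $W_J\subset Z^0(\bB)$ be the open
set where at least the inequalities from $J$ are strict. The sets $W_{\{\sigma\}}$, $\sigma\in\Sigma$, cover
$Z^0(\bB)\setminus C_\emptyset$, and their intersections are the $W_J$. So we have an exact \v{C}ech sequence
\begin{equation}\label{eq:cech}
\cdots\lra\bigoplus_{|J|=2}\Fc_{W_J}\lra\bigoplus_{|J|=1}\Fc_{W_J}\lra\Fc_{Z^0(\bB)}\lra
\Fc_{C_\emptyset}\lra0 .
\end{equation}

Choose $\alpha_\nu-1$ disjoint horizontal strips in each $B_\nu$, and label them from the bottom up by the
inequalities of that box. Let $\bB_J$ be obtained by removing the strips in $J$, with weights $\alpha^J$. We
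take the boxes narrower than the height of any strip, so that all these cuts are standard.

The set $Z^0(\bB_J)$ is open in $W_J$. It meets each cell of $W_J$ in a non-empty convex open subset. Extension
by zero is therefore an isomorphism on the compactly supported cohomology of each cell, and hence on that of
their union. With Proposition \ref{prop:pure}(a) this gives
\[
\Fc(\alpha^J)=H(\bB_J,\Fc)\ \xrightarrow{\ \sim\ }\ R\Gamma_c(Z^0(\bB_J),\Fc)
\ \xrightarrow{\ \sim\ }\ R\Gamma_c(W_J,\Fc).
\]
By (S1), these isomorphisms take the maps $\mu$ to extensions by zero. All these objects lie in degree $0$. So
applying $R\Gamma_c$ to \eqref{eq:cech} shows that our complex computes $H^\bullet_c(C_\emptyset,\Fc)$. It remains
to use \eqref{eq:cell} and the local constancy of the cohomology of $\Fc$ on $\Oc_\alpha$. \qed

\section{Gluing perverse sheaves and gluing functors}\label{sec:glue}

\paragraph{The two extreme extensions.}
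Fix $r$. For $\Gc\in\Perv(U_{r+1})$ put $\Gc_!=\pH^0(j_!\Gc)$ and $\Gc_*=\pH^0(Rj_*\Gc)$. These are the left and
right adjoints of $j^*$ on perverse sheaves, and both restrict to $\Gc$ \cite[\S 1.4]{BBD}. We show that they
keep their universal properties after applying $E_r$.

\begin{lem}\label{lem:adj}
For any $M\in\Fun(\Ben_n^{\geq r},\Vc)$, restriction gives bijections
\[
\Hom(E_r\Gc_!,M)\simeq\Hom(E_{r+1}\Gc,\res M),\qquad
\Hom(M,E_r\Gc_*)\simeq\Hom(\res M,E_{r+1}\Gc).
\]
\end{lem}

\noindent{\sl Proof:}
Apply $i^*$ to the triangle ${}^p\tau_{<0}\,j_!\Gc\to j_!\Gc\to\Gc_!$. Its first term is supported on $X_r$, and
$i^*j_!=0$. So $i^*\Gc_!$ lies in perverse degrees $\leq-2$, that is, in ordinary degrees $\leq-r-2$. By
Proposition \ref{prop:bar}, for $\ell(\alpha)=r$ the sequence
\begin{equation}\label{eq:coker}
\bigoplus_{|J|=2}\Gc(\alpha^J)\lra\bigoplus_{|J|=1}\Gc(\alpha^J)
\xrightarrow{\ \mu\ }\Gc_!(\alpha)\lra0
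\end{equation}
is exact.

Let $f:E_{r+1}\Gc\to\res M$ be a morphism. By (B3) in $M$, the maps $\mu f:\Gc(\alpha^J)\to M(\ba_\alpha)$, $|J|=1$,
vanish together on the image of the first arrow of \eqref{eq:coker}. So $f$ extends uniquely to the objects of length
$r$ in a way that commutes with all $\mu$.

We must check that the extension commutes with the braids $b$ and the maps $\Delta$ whose source has length $r$. By
\eqref{eq:coker}, it is enough to check this after composing with each $\mu$ into that source. For braids it follows
from $b\mu=\mu\tilde b$, since $\tilde b$ has $r+1$ strands. The composition $\Delta\mu$ can be expressed through the
generators of $\Ben_n^{\geq r+1}$: use (B4) if the two maps involve the same factor of $\ba_\alpha$, and (B3) otherwise.
Hence $f$ commutes with $\Delta\mu$. This proves the first bijection.

Since $(\Gc_*)^\dagger=(\Gc^\dagger)_!$, and reflection preserves $\lambda$, Proposition \ref{prop:dual} turns
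\eqref{eq:coker} for $\Gc^\dagger$ into an exact sequence
\[
0\lra\Gc_*(\alpha)\xrightarrow{\ \Delta\ }\bigoplus_{|J|=1}\Gc(\alpha^J)\lra\bigoplus_{|J|=2}\Gc(\alpha^J),
\]
whose last arrow is the alternating sum of the maps $\Delta$. The second bijection follows by the same argument with
the arrows reversed. \qed

\paragraph{An extension between the two.}

\begin{lem}\label{lem:Xi}
The canonical morphism $\theta:\Gc_!\to\Gc_*$ factors in $\Perv(U_r)$ as
$\Gc_!\hookrightarrow\Xi\twoheadrightarrow\Gc_*$, where both arrows are isomorphisms over $U_{r+1}$.
\end{lem}

\noindent{\sl Proof:}
Put $\Psi(\Fc)=i_*(\Phi_r(\Fc)\otimes\varepsilon)[r]$. This triangulated functor preserves perverse sheaves by
Proposition \ref{prop:pure}(b). By Proposition \ref{prop:move}(b), it is isomorphic to the identity on complexes
supported on $X_r$. The cone $Q$ in the triangle
\[
\Gc_!\xrightarrow{\ \theta\ }\Gc_*\lra Q\xrightarrow{\ \partial\ }\Gc_![1]
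\]
is such a complex. Applying $\Psi$ gives a triangle $\Psi\Gc_!\to\Psi\Gc_*\xrightarrow{\pi}Q$. As $\Psi\Gc_!$ is
perverse, $\pi$ induces an epimorphism from $\Psi\Gc_*$ onto $\pH^0(Q)=\Coker\theta$.

Define $\Xi$ by the triangle
\[
\Gc_!\lra\Xi\lra\Psi\Gc_*\xrightarrow{\ \partial\pi\ }\Gc_![1].
\]
Then $\Xi$ is a perverse sheaf containing $\Gc_!$, with quotient $\Psi\Gc_*$ supported on $X_r$. The maps $\Id$ and
$\pi$ extend to a morphism from this triangle to the first one. Its middle component $\Xi\to\Gc_*$ extends $\theta$ and
maps onto $\Coker\theta$, so it is an epimorphism. \qed

\paragraph{Proof of Theorem \ref{thm:main}.}
The theorem is the case $r=1$ of the following statement.

\begin{thm}
For $1\leq r\leq n+1$, the functor $E_r:\Perv(U_r)\to\Fun(\Ben_n^{\geq r},\Vc)$ is an equivalence.
\end{thm}

\noindent{\sl Proof:}
We use descending induction on $r$. For $r=n+1$ both categories are zero. Suppose that $E_{r+1}$ is an equivalence, and
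use it to identify its source and target. Write $E=E_r$, so that $\res\circ E=j^*$.

\medskip
\noindent\underline{\sl Step 1.}
\emph{$E$ restricts to an equivalence between the kernels of $j^*$ and of $\res$.}
The first kernel consists of the $i_*L[r]$, with $L$ a local system on $X_r$. The second consists of the functors that
vanish in lengths $>r$. Every relation of $\Ben_n^{\geq r}$ other than (B1) has source or target of length $>r$. So such
a functor is simply a representation of the fundamental groupoid of $X_r$. By Proposition \ref{prop:move}(b), $E$ sends
$i_*L[r]$ to the monodromy of $L\otimes\varepsilon$, which proves the claim.

In particular, the exact functor $E$ kills no nonzero object. So it is faithful and reflects isomorphisms.

\medskip
\noindent\underline{\sl Step 2.}
\emph{Every subobject $N\subset E\Fc$ comes from a subobject of $\Fc$.}
Put $\Gc=\res N\subset j^*\Fc$, and let $\Fc'$ be the image of the adjoint morphism $\Gc_!\to\Fc$. By Lemma \ref{lem:adj},
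$E\Fc'\subset N$. Dividing by $\Fc'$, we may assume that $\res N=0$. Then, again by Lemma \ref{lem:adj}, the composition
$N\to E\Fc\to E((j^*\Fc)_*)$ vanishes. So $N\subset E\Kc$, where $\Kc$ is the kernel of $\Fc\to(j^*\Fc)_*$. As $\Kc$ is
supported on $X_r$, Step 1 applies.

\medskip
\noindent\underline{\sl Step 3.}
\emph{$E$ is full.}
By Step 2, the graph of a morphism $g:E\Fc_1\to E\Fc_2$ equals $E\Hc$ for some $\Hc\subset\Fc_1\oplus\Fc_2$. The projection
$\Hc\to\Fc_1$ becomes invertible under $E$, so it is invertible. Thus $\Hc$ is the graph of a morphism lifting $g$.

\medskip
\noindent\underline{\sl Step 4.}
\emph{$E$ is essentially surjective.}
By Steps 1 and 2, the essential image of $E$ contains the kernel of $\res$ and is closed under subobjects, quotients and
finite direct sums. Let $M\in\Fun(\Ben_n^{\geq r},\Vc)$ and $\Gc=\res M$. Lemma \ref{lem:adj} gives morphisms
$E\Gc_!\to M\to E\Gc_*$ that restrict to the identity of $\Gc$; their composition is $E\theta$. With $\Xi$ as in Lemma
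\ref{lem:Xi}, form
\[
N=M\times_{E\Gc_*}E\Xi .
\]
Since $\Xi\to\Gc_*$ is an epimorphism, $M$ is a quotient of $N$. The morphisms from $E\Gc_!$ to $M$ and to $E\Xi$ define a
morphism $E\Gc_!\to N$. Its cokernel $C$ satisfies $\res C=0$. Since $\Gc_!\to\Xi$ is a monomorphism, so is
\[
N\lra E\Xi\oplus C .
\]
Therefore $N$, and with it $M$, lies in the essential image of $E$. \qed

\end{document}
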